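\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathbf i}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title[The wavefront on Nekhoroshev time scales]{The Wavefront of the Nonlinear Random Schr\"odinger Equation on Nekhoroshev Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the $1D$ nonlinear random Schr\"odinger equation with coupling $\epsilon$ and for every $0<a<1$, we prove that the wavefront moves at most like $|t|^a$ up to the time $\exp(c\epsilon^{-a})$. This gives the power bound conjectured by Wang and Zhang on stretched exponential time scales. It holds simultaneously for all data in the unit ball of $\ell^2$ and for every non-degenerate law of the bounded potential. For the uniform law we also obtain a displacement $|\ln\epsilon|$ on the time scale $\exp(|\ln\epsilon|^2/25)$.
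\end{abstract}

\maketitle

\section{Introduction}
Anderson \cite{And58} discovered that disorder can stop the propagation of waves. In one dimension his model is the operator
\[
(H_0q)_j=\epsilon_1(q_{j-1}+q_{j+1})+v_jq_j
\]
on $\ell^2(\Z)$, where the $v_j$ are independent random variables with a common law $\mu$ on $[0,1]$. Localization for such operators goes back to \cite{GMP77,FS83}. By \cite{CKM87}, the spectrum of $H_0$ is almost surely pure point as soon as $\mu$ is not a point mass. Consequently, all but an arbitrarily small part of the mass of a linear wave stays in a bounded region forever.

We study what remains of this property for the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{nls}
\ii\dot q_j=\epsilon_1(q_{j-1}+q_{j+1})+v_jq_j+\epsilon_2|q_j|^2q_j,\qquad j\in\Z,
\end{equation}
with $\epsilon_1,\epsilon_2\ge0$ and $\epsilon=\epsilon_1+\epsilon_2$ small. The equation is globally well-posed in $\ell^2(\Z)$ and conserves the norm. Throughout, a \emph{solution} is one with $\|q(0)\|_{\ell^2}\le1$. This is a normalization, since rescaling $q$ only rescales $\epsilon_2$. Suppose that
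\begin{equation}\label{tail0}
\sum_{|j|>j_0}|q_j(0)|^2<\delta\le1 .
\end{equation}
One says that the wavefront is displaced by at most $N$ at time $t$ if
\begin{equation}\label{tail}
\sum_{|j|>j_0+N}|q_j(t)|^2<2\delta .
\end{equation}

Simulations \cite{PS08,FKS09} show subdiffusive spreading, with a second moment growing roughly like $t^{1/3}$. Rigorous results point to much slower motion. Special solutions that stay localized forever were constructed by Fr\"ohlich-Spencer-Wayne \cite{FSW86} for a related model and by Bourgain-Wang \cite{BW08} for \eqref{nls}. Bourgain-Wang \cite{BW07} bounded the second moment by a small power of $t$ when the nonlinearity decays polynomially in space. For chains without linear hopping, De Roeck-Giacomin-Hannani-Huveneers \cite{DGHH25} proved that the maximum of a wave packet decays more slowly than any power of $t$. Their result does not locate the packet.

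General $\ell^2$ data were first treated by Wang-Zhang \cite{WZ09}. For the uniform law and any $A>1$, they proved \eqref{tail} with $N=N(A)$ for $|t|\le\delta C_A^{-1}\epsilon^{-A}$. Cong-Shi-Zhang \cite{CSZ21} then obtained \eqref{tail}, with probability at least $1-\epsilon^{\alpha/2}$ where $0<\alpha<1/100$, for
\begin{equation}\label{csz}
|t|\le\delta\exp\Big(\frac{|\ln\epsilon|^2}{200\ln|\ln\epsilon|}\Big),\qquad N=\Big|\frac{\ln\epsilon}{200\ln|\ln\epsilon|}\Big|^2 .
\end{equation}
Recently Mi-Sun-Wang-Zhao \cite{MSWZ26} showed that the second moment stays bounded up to the time $\exp(|\ln\epsilon|^2/(6000\ln|\ln\epsilon|))$. To our knowledge, no longer time scale has been reached for general $\ell^2$ data. The question behind these works is the following conjecture, attributed in \cite{CSZ21} to Wang and Zhang.

\begin{conj}\label{conj}
The displacement of the wavefront grows more slowly than any power of $t$, and perhaps only logarithmically, as $t\to\infty$.
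\end{conj}

Our main result gives the power bound on Nekhoroshev time scales.

\begin{thm}\label{main}
Assume that $\mu$ is not a point mass, and fix $0<a<1$. There are $c,\varepsilon>0$, depending only on $\mu$ and $a$, with the following property. For $0<\epsilon<\varepsilon$ and $j_0\in\N$ there is an event of probability at least $1-\epsilon$ on which, for all solutions and all $\delta$, \eqref{tail0} implies \eqref{tail} in each of the following cases:
\begin{itemize}
\item[(i)] $|t|\le T$ and $N=T^a\ln(2/\delta)$, where $T$ is any number with
\[
\epsilon^{-1}\le T\le\exp(c\,\epsilon^{-a});
\]
\item[(ii)] $t\in\mathbb R$ is arbitrary and
\[
N=\exp\Big(-\frac{c}{\epsilon|\ln\epsilon|^2}\Big)|t|+e^{1/\epsilon}\ln(2/\delta).
\]
\end{itemize}
If $\mu$ has an atom, then {\rm(i)} holds for all $\epsilon^{-1}\le T\le\exp(c/\epsilon)$.
\end{thm}

\begin{cor}\label{moments}
On the event of Theorem \ref{main} with $j_0=0$, for every $\kappa>0$ and every $T$ as in {\rm(i)}, all solutions satisfy
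\[
\sup_{|t|\le T}\sum_j|j|^\kappa|q_j(t)|^2\le C_\kappa\Big(\sum_j|j|^\kappa|q_j(0)|^2+T^{a\kappa}\Big).
\]
\end{cor}

In the logarithmic regime, the same normal form improves the time, the displacement and the probability in \cite{CSZ21}.

\begin{thm}\label{log}
Let $\mu$ be uniform on $[0,1]$, let $\epsilon$ be smaller than an absolute constant, and let $j_0\in\N$. With probability at least $1-\epsilon^{1/4}$, for all solutions and all $\delta$, \eqref{tail0} implies \eqref{tail} for
\[
|t|\le\delta\exp\big(|\ln\epsilon|^2/25\big),\qquad N=|\ln\epsilon| .
\]
\end{thm}

\begin{rem}
\begin{itemize}
\item[]
\item[$\bullet$] The time in Theorem \ref{main}(i) does not depend on $\delta$. Its logarithm can be any power $a<1$ of $1/\epsilon$, whereas in \eqref{csz} it is less than $|\ln\epsilon|^2$. The price is that $N$ is a power of $T$, which may be chosen arbitrarily small, rather than a logarithm.
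\item[$\bullet$] No regularity of $\mu$ is required, so Bernoulli potentials are included.
\item[$\bullet$] For $a<1/6$, Corollary \ref{moments} keeps the second moment of localized data below the numerical law $t^{1/3}$ for a stretched exponentially long time.
\item[$\bullet$] We do not prove Conjecture \ref{conj} for fixed $\epsilon$ and $t\to\infty$. In that limit we only obtain the linear bound (ii), with a nearly exponentially small speed.
\end{itemize}
\end{rem}

Let us describe the proof. As in \cite{BW07,WZ09}, a local Birkhoff normal form is used to build barriers, and as in \cite{CSZ21} it is estimated in a weighted $\ell^1$-norm. Three further ingredients are needed.
\begin{itemize}
\item[(1)] We remove only the terms that carry mass across one given bond. As in \cite{MSWZ26}, terms are graded by their order in $\epsilon$ and the frequencies are never modulated. A norm with two independent weights shows that $n$ steps in a window of radius $\ell$ leave a flux $(Cn\epsilon/\gamma)^n+(C\epsilon/\gamma)^\ell$, where $\gamma$ bounds the divisors from below.
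\item[(2)] A typical window supports only $n\approx|\ln\epsilon|$ steps. We use instead rare windows in which the potential looks like a step function. They are highly resonant, but the divisors of the mass-carrying terms are of size one. This is the mechanism that freezes the exchange between two groups of oscillators in Benettin-Galgani-Giorgilli \cite{BGG87} and Bambusi-Giorgilli \cite{BG93}. Rare regions have served as bottlenecks in other disordered chains, see for instance \cite{DHO20}.
\item[(3)] Making both plateaus of the step flat to precision $1/n$ has probability about $n^{-2\ell}$ for the uniform law, and would only give $N\approx T^{2a}$. We make one plateau flat and the other only roughly flat. Such a \emph{gate} works while the rough side is almost empty. Two gates facing each other keep the room between them almost empty, and among many rooms one is almost empty initially. This yields the exponent $a$, and hence the whole range $a<1$.
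\end{itemize}

The norm and the non-resonant condition are introduced in \S2. In \S3 we prove the normal form theorem and construct the barriers. Their probability is estimated in \S4, and the results above are proved in \S5.

\section{Structure of the transformed Hamiltonian}
Equation \eqref{nls} reads $\ii\dot q_j=\partial H/\partial\bar q_j$, with
\[
H=\sum_jv_j|q_j|^2+\epsilon_1\sum_j(q_j\bar q_{j+1}+\bar q_jq_{j+1})+\frac{\epsilon_2}2\sum_j|q_j|^4 .
\]
We use the Poisson bracket
\[
\{G,F\}=-\ii\sum_j\big(\partial_{q_j}G\,\partial_{\bar q_j}F-\partial_{\bar q_j}G\,\partial_{q_j}F\big),
\]
so that $\dot G=\{G,F\}$ along the flow $X_F^\tau$ of a real Hamiltonian $F$. For $I\subset\Z$ put $M_I=\sum_{j\in I}|q_j|^2$, and put $M_{>x}=\sum_{j>x}|q_j|^2$.

We work near the bond $\{0,1\}$. Fix an integer $\ell\ge1$, let $d(j)={\rm dist}(j,\{0,1\})$, and set
\[
B=\{d<\ell\}=[-\ell+1,\ell],\qquad B^+=\{d\le\ell\}=[-\ell,\ell+1].
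\]
Decompose
\[
H=D+P+G_0+H_{\rm out},\qquad D=\sum_{j\in B^+}v_j|q_j|^2,\quad G_0=\epsilon_1(q_0\bar q_1+\bar q_0q_1).
\]
Here $P$ contains the other hopping terms and the quartic terms supported in $B^+$. The rest, $H_{\rm out}$, involves no site of $B$. Each of $D$, $P$ and $H_{\rm out}$ commutes with $M_{>0}$.

For a monomial $q^\alpha\bar q^\beta$ with $\alpha,\beta\in\N^{B^+}$, write
\[
k=\alpha-\beta,\qquad b=\alpha+\beta,\qquad |b|=\sum_jb_j,\qquad \nu_j(k)=\sum_{i>j}k_i .
\]
Its support is the support of $b$. We have
\begin{equation}\label{eig}
\{D,q^\alpha\bar q^\beta\}=\ii(k\cdot v)\,q^\alpha\bar q^\beta,\qquad
\{M_{>0},q^\alpha\bar q^\beta\}=\ii\nu_0(k)\,q^\alpha\bar q^\beta .
\end{equation}

\begin{defn}
A \emph{series} is a formal sum $G=\sum G(s,\alpha,\beta)z^sq^\alpha\bar q^\beta$ over the triples with
\begin{equation}\label{adm}
s\ge1,\qquad\sum_jk_j=0,\qquad\sum_j|\nu_j(k)|\le s,\qquad2\le|b|\le2s+2 .
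\end{equation}
We call $s$ the \emph{order} of a term. The variable $z$ only records the order, and it is set to $1$ when $G$ is evaluated. The series is \emph{real} if $G(s,\beta,\alpha)=\overline{G(s,\alpha,\beta)}$. Given $\zeta,\lambda\ge1$ and $1\le r\le2$, define
\[
\|G\|_r=\sum|G(s,\alpha,\beta)|\,\zeta^s\,W(b)\,r^{|b|-1},\qquad W(b)=\sum_j\lambda^{d(j)}b_j\ge|b| .
\]
\end{defn}

We regard $P$ and $G_0$ as real series of order one. Then
\begin{equation}\label{G0}
\|G_0\|_2\le8\zeta\epsilon .
\end{equation}
There are finitely many terms of each order. If $\|G\|_1<\infty$, then $G$ and its first derivatives converge uniformly on the closed unit ball $\mathcal B$ of $\ell^2(B^+)$, and $\sup_{\mathcal B}|G|\le\|G\|_1$.

\begin{prop}[\textbf{Poisson Bracket}]\label{PB}
The bracket of two series is a series. For $1\le r-\sigma<r\le2$,
\begin{equation}\label{pb1}
\|\{G,F\}\|_{r-\sigma}\le\frac2\sigma\|G\|_r\|F\|_r .
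\end{equation}
If all terms of $F$ have order at most $n$, then
\begin{equation}\label{pb2}
\|\{P,F\}\|_r\le32\,\zeta\epsilon\,(n+\lambda)\|F\|_r .
\end{equation}
\end{prop}

\begin{proof}
The bracket of two monomials is
\[
\{q^\alpha\bar q^\beta,q^{\alpha'}\bar q^{\beta'}\}=-\ii\sum_j(\alpha_j\beta'_j-\beta_j\alpha'_j)\,\frac{q^{\alpha+\alpha'}\bar q^{\beta+\beta'}}{q_j\bar q_j}.
\]
The orders add and the vectors $k$ add. The new degree is $h=|b|+|b'|-2\ge2$. Hence \eqref{adm} is preserved. The $j$-th term has a coefficient of modulus at most $b_jb'_j$ and a weight at most $W(b)+W(b')$. Now
\[
\big(W(b)+W(b')\big)\sum_jb_jb_j'\le(|b|+|b'|)\,W(b)W(b')\le2h\,W(b)W(b'),
\]
and $h(r-\sigma)^{h-1}\le r^h/\sigma=r^{|b|-1}r^{|b'|-1}/\sigma$. Summing over pairs of terms gives \eqref{pb1}.

For \eqref{pb2}, let $b$ belong to a term of $F$, so that $|b|\le2n+2\le4n$. A site $j$ occurs in at most four hopping monomials of $P$ and in one quartic monomial. Each of them has $W(b')\le4\lambda^{d(j)+1}$. The sum over them of $|\text{coefficient}|\cdot b'_jr^{|b'|-2}$ is at most $4\epsilon_1+8\epsilon_2\le8\epsilon$. So the factor $W(b)$ in $\|F\|_r$ is replaced by at most
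\[
8\zeta\epsilon\sum_jb_j\big(W(b)+4\lambda^{d(j)+1}\big)=8\zeta\epsilon\,(|b|+4\lambda)W(b)\le32\zeta\epsilon\,(n+\lambda)W(b).\qedhere
\]
\end{proof}

Let $F$ be a real series with finitely many terms, all supported in $B$. Its flow fixes the coordinates outside $B$ and preserves $M_B$. It is therefore global, and it preserves $\mathcal B$. Write $\ad G=\{G,F\}$.

\begin{prop}\label{Lie}
Let $1\le r-\sigma<r\le2$, $\|G\|_r<\infty$ and $u:=2e\|F\|_r/\sigma\le1/2$. Then
\[
\frac1{i!}\|\ad^iG\|_{r-\sigma}\le u^i\|G\|_r\quad(i\ge0),\qquad G\circ X_F^1=\sum_{i\ge0}\frac1{i!}\ad^iG\quad\text{on }\mathcal B .
\]
\end{prop}

\begin{proof}
Apply \eqref{pb1} $i$ times, each time with the loss $\sigma/i$, and use $i^i\le e^ii!$. This proves the bound. It also shows that the remainder in Taylor's formula for $\tau\mapsto G\circ X_F^\tau$ on $[0,1]$ tends to zero uniformly on $\mathcal B$.
\end{proof}

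\begin{defn}[\textbf{Non-resonant condition}]\label{gate}
Let $\ell,n\ge1$ be integers, $0<\gamma\le1$, and $p\in\{1,2,\dots,\infty\}$. The bond $\{0,1\}$ is a \emph{right gate} with parameters $(\ell,n,\gamma,p)$ if $|k\cdot v|\ge\gamma$ for every integer vector $k$ supported in $B$ such that
\begin{equation}\label{ks}
\sum_jk_j=0,\qquad\nu_0(k)\ne0,\qquad\sum_j|\nu_j(k)|\le n,\qquad\sum_{j\ge1}|k_j|\le2p+1 .
\end{equation}
Right gates at a bond $\{x,x+1\}$ are defined by translation. That bond is a \emph{left gate} if it is a right gate for the reflected potential $(v_{2x+1-j})_j$. In both cases the \emph{window} of the gate is $[x-\ell,x+\ell+1]$.
\end{defn}

\section{Analysis and Estimates of the Symplectic Transformations}
In this section the potential is fixed. We call a term of a series \emph{removable} if it has order at most $n$, is supported in $B$, and satisfies $\nu_0(k)\neq0$ and $|k\cdot v|\ge\gamma$.

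\subsection{One step of Birkhoff normal form}
\begin{lem}\label{step}
Assume that
\begin{equation}\label{small}
256\,\zeta\epsilon\,(n+\lambda)\le\gamma .
\end{equation}
Let $1\le s\le n$ and $1+1/n\le r\le2$. Let $G$ be a real series with $\|G\|_r\le8\zeta\epsilon$ and with no removable term of order less than $s$. Then there are a real polynomial $F$ supported in $B$ and a real series $G_+$ with no removable term of order at most $s$, such that
\[
(D+P+G)\circ X_F^1=D+P+G_+\ \text{ on }\mathcal B,\qquad\|G_+\|_{r-1/n}\le8\zeta\epsilon .
\]
Neither $F$ nor $G_+$ depends on $\zeta$ and $\lambda$.
\end{lem}

\begin{proof}
Let $R$ be the sum of the removable terms of $G$ of order $s$, and put
\[
F(s,\alpha,\beta)=\frac{\ii R(s,\alpha,\beta)}{k\cdot v}.
\]
Then $F$ is real, $\{D,F\}=-R$ by \eqref{eig}, and $\|F\|_r\le\|R\|_r/\gamma$. With $\sigma=1/n$ we get $u\le6n\|F\|_r\le48n\zeta\epsilon/\gamma\le1/2$. Proposition \ref{Lie} gives the stated identity with $G_+=G-R+E$, where
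\[
E=\sum_{i\ge1}\Big(\frac{\ad^iG}{i!}-\frac{\ad^iR}{(i+1)!}+\frac{\ad^{i-1}\{P,F\}}{i!}\Big).
\]
All terms of $E$ have order greater than $s$. So $G_+$ has no removable term of order at most $s$. By Proposition \ref{Lie}, \eqref{pb2} and \eqref{small},
\begin{align*}
\|E\|_{r-1/n}&\le4u\|G\|_r+2\|\{P,F\}\|_r\\
&\le\big(192n+64(n+\lambda)\big)\zeta\epsilon\,\|F\|_r\le\|R\|_r .
\end{align*}
Since the norm is of $\ell^1$ type, $\|G-R\|_r=\|G\|_r-\|R\|_r$. Hence $\|G_+\|_{r-1/n}\le\|G\|_r$.
\end{proof}

\subsection{The Birkhoff Normal Form Theorem}
\begin{thm}[\textbf{Birkhoff Normal Form}]\label{BNF}
Assume $512n\epsilon\le\gamma$. There is a symplectic diffeomorphism $\Gamma$, acting only on the coordinates in $B$ and preserving $M_B$, such that
\[
H\circ\Gamma=D+P+G+H_{\rm out}
\]
on the unit ball of $\ell^2(\Z)$. Here $G$ is a real series without removable terms, and
\begin{align}
\sum_{s>n}|b|\,|G(s,\alpha,\beta)|&\le8\epsilon\,(512n\epsilon/\gamma)^n,\label{e1}\\
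\sum_{{\rm supp}\,b\not\subset B}|G(s,\alpha,\beta)|&\le8\epsilon\,(512\epsilon/\gamma)^\ell,\label{e2}\\
\sum|G(s,\alpha,\beta)|&\le8\epsilon .\label{e3}
\end{align}
\end{thm}

\begin{proof}
Start from \eqref{G0} and apply Lemma \ref{step} for $s=1,\dots,n$, with $r=2-(s-1)/n$. This gives $\Gamma=X_{F_1}^1\circ\dots\circ X_{F_n}^1$, which leaves $H_{\rm out}$ unchanged, and a series $G$ without removable terms. The construction does not depend on $(\zeta,\lambda)$. Thus $\|G\|_1\le8\zeta\epsilon$ for \emph{every} pair $(\zeta,\lambda)$ satisfying \eqref{small}.

The choice $\lambda=1$, $\zeta=\gamma/(512n\epsilon)$ gives \eqref{e1}. The choice $\zeta=1$, $\lambda=\gamma/(512\epsilon)\ge n$ gives \eqref{e3}. It also gives \eqref{e2}, because $W(b)\ge\lambda^\ell$ when ${\rm supp}\,b\not\subset B$.
\end{proof}

From now on we write
\[
\theta_0=(512n\epsilon/\gamma)^n+(512\epsilon/\gamma)^\ell .
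\]

\begin{prop}\label{flux}
Assume $512n\epsilon\le\gamma$, and let $\{x,x+1\}$ be a right or left gate with window $I$. There is a function $\Phi$ on $\ell^2(\Z)$ such that
\begin{equation}\label{sand}
M_{>x+\ell}\le\Phi\le M_{>x-\ell},
\end{equation}
and along every solution
\begin{equation}\label{dphi}
|\dot\Phi|\le(\theta_0+\rho^p)\,M_I .
\end{equation}
Here $\rho=\Phi-M_{>x+\ell}$ for a right gate and $\rho=M_{>x-\ell}-\Phi$ for a left gate. The term $\rho^p$ is absent if $p=\infty$.
\end{prop}

\begin{proof}
Consider a right gate with $x=0$. Put $\tilde q=\Gamma^{-1}(q)$ and $\Phi(q)=M_{>0}(\tilde q)$. The properties of $\Gamma$ give \eqref{sand}, together with $\rho=M_{[1,\ell]}(\tilde q)$ and $M_I(\tilde q)=M_I(q)$. Since $\tilde q$ solves the Hamiltonian equation of $H\circ\Gamma$, \eqref{eig} gives
\[
\dot\Phi=\{M_{>0},G\}(\tilde q)=\ii\sum\nu_0(k)\,G(s,\alpha,\beta)\,\tilde q^\alpha\bar{\tilde q}^\beta .
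\]
Every monomial has degree at least two, so its modulus is at most $M_I$. Moreover $|\nu_0(k)|\le\min(s,|b|)$ and $8n\epsilon\le1$. By \eqref{e1} and \eqref{e2}, the terms with $s>n$ and the terms not supported in $B$ contribute at most $\theta_0M_I$ in total.

Any other term with $\nu_0(k)\neq0$ has $|k\cdot v|<\gamma$, because it is not removable. It must therefore violate the last condition in \eqref{ks}. No such term exists if $p=\infty$. If $p<\infty$, it has degree at least $2p+2$ in the variables of $[1,\ell]$, so its monomial has modulus at most $\rho^{p+1}\le\rho^pM_I$. Now \eqref{e3} gives \eqref{dphi}.

For a left gate, apply this to the reflected equation and subtract the resulting function from the conserved total mass.
\end{proof}

\subsection{Barriers}
\begin{defn}
A finite interval $Q=(x_1,x_2]\cap\Z$ is a \emph{$T$-barrier} if, for every solution and all $0\le t\le T$,
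\begin{equation}\label{bar}
M_{>x_2}(t)\le M_{>x_1}(0)+\tfrac1{20}\overline M_Q,\qquad
M_{>x_1}(t)\ge M_{>x_2}(0)-\tfrac1{20}\overline M_Q,
\end{equation}
where $\overline M_Q=\sup_{0\le\tau\le T}M_Q(\tau)$.
\end{defn}

A finite interval that contains a $T$-barrier is again a $T$-barrier.

\begin{lem}\label{room}
Assume $512n\epsilon\le\gamma$, $p<\infty$ and $K\ge20$. Let $Q$ be the union of $2K$ consecutive intervals. Suppose that each odd-numbered one contains the window of a right gate, and each even-numbered one contains the window of a left gate. Then $Q$ is a $T$-barrier whenever
\[
KT\theta\le1,\qquad\text{where }\theta=\theta_0+(2/K)^p .
\]
\end{lem}

\begin{proof}
Fix a solution. Group the intervals into $K$ consecutive pairs, which we call rooms. One room has mass at most $1/K$ at time $0$. Let $\{x,x+1\}$ be its right gate and $\{y,y+1\}$ its left gate, with functions $\Phi_x$ and $\Phi_y$. Since $x+\ell\le y-\ell$, \eqref{sand} gives
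\[
M_{>x-\ell}\ge\Phi_x\ge M_{>x+\ell}\ge M_{>y-\ell}\ge\Phi_y\ge M_{>y+\ell}.
\]
Hence $S=\Phi_x-\Phi_y$ satisfies $S(0)\le1/K$, and $S$ dominates the quantity $\rho$ of both gates.

The two windows are disjoint subsets of $Q$. So, as long as $S\le2/K$, \eqref{dphi} yields
\[
|\dot\Phi_x|+|\dot\Phi_y|\le\theta M_Q\le\theta .
\]
If $S$ reached $2/K$ for the first time at some $t_*<T$, we would have $S(t_*)\le1/K+\theta t_*<2/K$, a contradiction. Thus the bound holds on $[0,T]$, and there
\[
|\Phi_x(t)-\Phi_x(0)|\le\theta T\,\overline M_Q\le\overline M_Q/20 .
\]
Since $M_{>x_2}\le\Phi_x\le M_{>x_1}$, this proves \eqref{bar}.
\end{proof}

\section{Estimate on the measure}
Put $\Lambda=|\ln\epsilon|$. We always take $\epsilon$ sufficiently small. First we consider typical windows.

\begin{lem}\label{typ}
If $\mu$ is uniform, a given bond is a right gate with parameters $(\ell,\ell,\gamma,\infty)$ with probability at least $1-2\gamma\cdot12^\ell$.
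\end{lem}

\begin{proof}
A vector $k$ as in \eqref{ks} is determined by the $2\ell-1$ integers $\nu_j(k)$, $|j|<\ell$. Their absolute values sum to at most $\ell$. So the number of such vectors is at most
\[
4^\ell\Big(\sum_{i\in\Z}4^{-|i|}\Big)^{2\ell}=(100/9)^\ell\le12^\ell .
\]
Each is a non-zero integer vector, so $\mathbb P(|k\cdot v|<\gamma)\le2\gamma$.
\end{proof}

Now let $\mu$ be any law on $[0,1]$ that is not a point mass. Fix closed intervals $I_0,I_1\subset[0,1]$ of positive measure at distance $g>0$ from each other. If $\mu$ has an atom, we take $I_0$ to be that point. Put $\gamma=g/2$ and $A=512/\gamma$.

\begin{lem}\label{rare}
There is a constant $C_1=C_1(\mu)\ge180A$ with the following property. Let the integers $\ell,n\ge1$ satisfy
\begin{equation}\label{nl}
(An\epsilon)^n\le\epsilon^\ell,
\end{equation}
and put $T_\ell=(C_1\epsilon)^{-\ell}$. Then there is an integer
\begin{equation}\label{L}
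L\le\Lambda\,(C_1n\Lambda)^\ell
\end{equation}
such that any interval $Q$ of $L$ sites is a $T_\ell$-barrier on an event that depends only on $v|_Q$ and has probability at least $1-\epsilon^\ell$. If $\mu$ has an atom, the factor $n$ in \eqref{L} can be omitted.
\end{lem}

\begin{proof}
Take $p=\lceil\Lambda\rceil$ and $K=20\cdot3^\ell$. Condition \eqref{nl} implies $512n\epsilon\le\gamma$. Also $(2/K)^p\le\epsilon^\ell$. In the notation of Lemma \ref{room} we therefore have $\theta\le3(A\epsilon)^\ell$, and
\[
K\theta\le(180A\epsilon)^\ell\le1/T_\ell .
\]

For $0<\eta\le1$, the interval $I_i$ is covered by at most $2/\eta$ subintervals of length at most $\eta$. One of them has measure at least $\eta\mu(I_i)/2$. Choose in this way $J_0\subset I_0$ for $\eta=g/(8n)$, and $J_1\subset I_1$ for $\eta=g/(8p+4)$. Suppose that
\begin{equation}\label{plateau}
v_j\in J_0\quad(-\ell<j\le0),\qquad v_j\in J_1\quad(0<j\le\ell).
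\end{equation}
Fix points $y_0\in J_0$ and $y_1\in J_1$. For $k$ as in \eqref{ks},
\[
k\cdot v=\nu_0(k)(y_1-y_0)+\sum_{j\le0}k_j(v_j-y_0)+\sum_{j\ge1}k_j(v_j-y_1).
\]
Since $k_j=\nu_{j-1}(k)-\nu_j(k)$, we have $\sum_j|k_j|\le2n$. Hence $|k\cdot v|\ge g-g/4-g/4=\gamma$, and $\{0,1\}$ is a right gate.

The event \eqref{plateau} has probability at least $\pi_0=(Cn\Lambda)^{-\ell}$, with $C=C(\mu)$. If $I_0$ is an atom, then $J_0=I_0$ and we may take $\pi_0=(C\Lambda)^{-\ell}$. The same bounds hold for left gates.

Put
\[
h=\big\lceil\pi_0^{-1}\ln(2K\epsilon^{-\ell})\big\rceil,\qquad L=2Kh(2\ell+2).
\]
Split $Q$ into $2K$ consecutive intervals, each made of $h$ disjoint windows. By independence, the probability that one of these intervals contains no gate of the type required in Lemma \ref{room} is at most $2Ke^{-\pi_0h}\le\epsilon^\ell$. Finally, $L\le C'3^\ell\ell^2\Lambda\pi_0^{-1}$ with an absolute constant $C'$. This gives \eqref{L} when $C_1$ is large enough.
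\end{proof}

\begin{lem}\label{part}
In the setting of Lemma \ref{rare}, fix $j_0$. With probability at least $1-\epsilon^\ell/4$, there is a partition of $\Z$ into $T_\ell$-barriers $Q_m=(x_{m-1},x_m]$, $m\in\Z$, such that
\[
x_0=j_0,\qquad mL\le x_m-j_0\le2mL\quad(m\ge1).
\]
\end{lem}

\begin{proof}
Call a cell $(j_0+(i-1)L,j_0+iL]$ good if the event of Lemma \ref{rare} occurs for it. These events are independent. Almost surely there are infinitely many good cells on both sides of $j_0$. Moving away from $j_0$ in either direction, end an interval $Q_m$ after each good cell. Each $Q_m$ is then a $T_\ell$-barrier, and $x_m-j_0\ge mL$ for $m\ge1$.

If $x_m-j_0>2mL$, then at least $m+1$ of the first $2m$ cells on the right are bad. The probability that this happens for some $m$ is at most
\[
\sum_{m\ge1}4^m\epsilon^{\ell(m+1)}\le\epsilon^\ell/4 .\qedhere
\]
\end{proof}

\section{Proof of the main theorems}
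We first show that mass crosses a chain of barriers at a bounded rate.

\begin{lem}\label{cone}
Let the $T$-barriers $Q_m=(x_{m-1},x_m]$, $m\in\Z$, partition $\Z$, and put $u_m=M_{>x_{m-1}}$. For every solution, all integers $m\in\Z$, $h\ge0$, $i\ge1$, and all $|t|\le iT$,
\[
u_{m+h+2i+1}(t)\le\tfrac65\,u_m(0)+\tfrac25\,2^{-h}.
\]
\end{lem}

\begin{proof}
Since $\bar q(-t)$ is also a solution, we may assume $t\ge0$. Write $M_m=M_{Q_m}=u_m-u_{m+1}$ and $\overline M_m=\sup_{[0,T]}M_m$. The first inequality in \eqref{bar} for $Q_{m-1}$ and the second one for $Q_{m+1}$ give
\begin{equation}\label{loc}
\overline M_m\le(M_{m-1}+M_m+M_{m+1})(0)+\tfrac1{20}\big(\overline M_{m-1}+\overline M_{m+1}\big).
\end{equation}
For $l\in\Z$ let
\[
w_m=\tfrac13\,2^{-|m-l|},\qquad U_l=\sum_mw_mu_m .
\]
The weights sum to one, and neighbouring weights differ by a factor $2$. Multiplying \eqref{loc} by $w_m$ and summing, we obtain
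\[
\sum_m w_m\overline M_m\le5\sum_m w_mM_m(0)+\tfrac15\sum_m w_m\overline M_m .
\]
Hence $\sum w_m\overline M_m\le10\sum w_mM_m(0)$. Next, sum the first inequality in \eqref{bar} for $Q_m$ against $w_m$. For $0\le t\le T$ this gives
\[
U_{l+1}(t)\le U_l(0)+\tfrac12\sum_mw_mM_m(0)\le U_l(0)+\sum_mw_{m+1}M_m(0)=U_{l-1}(0).
\]
The equation is autonomous, so iteration yields $U_{l+2i}(t)\le U_l(0)$ for $0\le t\le iT$.

Finally, $u_m$ is non-increasing in $m$ and is at most $1$. Therefore $U_l\ge\frac56u_{l+1}$ for all $l$, and $U_{m+h}\le u_m+\frac132^{-h}$. Taking $l=m+h$ in the iterated inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\ell,n)$ satisfy \eqref{nl}. Apply Lemma \ref{part} to $(v_j)$ and to $(v_{-j})$. This excludes a set of probability at most $\epsilon^\ell/2$. Outside this set, apply Lemma \ref{cone} to $(q_j)$ and to $(q_{-j})$, with
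\[
m=1,\qquad h=\lceil\log_2(1/\delta)\rceil,\qquad i=\lfloor|t|/T_\ell\rfloor+1 .
\]
Under \eqref{tail0}, the mass in $|j|>j_0+2L(h+2i+1)$ at time $t$ is less than $\frac65\delta+\frac45\delta$. Since $h+2i+1\le4\log_2(2/\delta)+2|t|/T_\ell$, we conclude that \eqref{tail} holds whenever
\begin{equation}\label{front}
N\ge4L|t|/T_\ell+12L\ln(2/\delta).
\end{equation}
Below we use at most two pairs $(\ell,n)$ for each $\ell\ge2$, and none with $\ell=1$. The total excluded probability is thus at most $\sum_{\ell\ge2}\epsilon^\ell\le\epsilon$. It remains to choose the parameters.

\emph{Case} (i). Put $\Lambda_1=\Lambda-\ln C_1\ge\Lambda/2$. Given $T\ge\epsilon^{-1}$, take
\[
\ell=\lceil\ln T/\Lambda_1\rceil .
\]
Then $T\le T_\ell$ and $2\le\ell\le3\ln T/\Lambda$. For $|t|\le T$, the right-hand side of \eqref{front} is at most $18L\ln(2/\delta)$. So it suffices to prove $18L\le T^a$.

Suppose that $\mu$ has no atom and $\ln T\le c\epsilon^{-a}$. Take $n=\lceil2\ell/(1-a)\rceil$, so that
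\[
C_1n\Lambda\le C_2\ln T,\qquad C_2=9C_1/(1-a).
\]
Choose $c\le(eC_1C_2)^{-1}$. Then $n\le\epsilon^{-a}$ and $An\epsilon\le\epsilon^{(1-a)/2}$, which gives \eqref{nl}. By \eqref{L},
\[
\ln L\le\ln\Lambda+\Big(\frac{\ln T}{\Lambda_1}+1\Big)\ln(C_2\ln T).
\]
If $\ln T\le\Lambda^3$, this is $O(\Lambda^{-1}\ln\Lambda)\ln T$, and hence at most $\frac a2\ln T$. If $\ln T\ge\Lambda^3$, we use that $\ln(C_2\ln T)\le a\Lambda_1-1$ by the choice of $c$. This gives
\[
\ln L\le a\ln T-\frac{\ln T}{\Lambda_1}+2\Lambda\le a\ln T-\Lambda^2+2\Lambda .
\]
In both cases $18L\le T^a$ for small $\epsilon$.

Suppose now that $\mu$ has an atom and $\ln T\le c/\epsilon$, with $c\le1/(9A)$. Take $n=\lfloor(eA\epsilon)^{-1}\rfloor$. Then $\ell\Lambda\le3c/\epsilon\le n$, so $(An\epsilon)^n\le e^{-n}\le\epsilon^\ell$. Moreover
\[
\ln L\le\ln\Lambda+\ell\ln(C_1\Lambda)=O(\Lambda^{-1}\ln\Lambda)\ln T,
\]
and again $18L\le T^a$.

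\emph{Case} (ii). Take
\[
n=\big\lfloor(eC_1^2\epsilon\Lambda)^{-1}\big\rfloor,\qquad\ell=\lfloor n/\Lambda\rfloor .
\]
Then $(An\epsilon)^n\le e^{-n}\le\epsilon^\ell$, so \eqref{nl} holds. By \eqref{L}, after decreasing $c$ if necessary,
\[
\frac{4L}{T_\ell}\le4\Lambda\,(C_1^2n\Lambda\epsilon)^\ell\le4\Lambda e^{-\ell}\le\exp\Big(-\frac c{\epsilon\Lambda^2}\Big).
\]
Also $12L\le12\Lambda\epsilon^{-\ell}\le12\Lambda e^n\le e^{1/\epsilon}$. Now (ii) follows from \eqref{front}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Keep $\ell$ and $L\le T^a$ from Case (i), with $j_0=0$. For $m\ge0$, use Lemma \ref{cone} with $m+1$ in place of $m$, with $h=m$ and with $i=1$. By Lemma \ref{part}, for $|t|\le T$,
\[
M_{>(4m+6)L}(t)\le\tfrac65M_{>mL}(0)+2^{-m}.
\]
Summation by parts then gives
\begin{align*}
\sum_{j>0}j^\kappa|q_j(t)|^2&\le(6L)^\kappa+C_\kappa L^\kappa\sum_{m\ge0}(m+1)^{\kappa-1}\big(M_{>mL}(0)+2^{-m}\big)\\
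&\le C'_\kappa\Big(L^\kappa+\sum_{j>0}j^\kappa|q_j(0)|^2\Big).
\end{align*}
The sites $j<0$ are handled by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{log}]
Take $\ell=n=\lfloor\Lambda/11\rfloor$, $\gamma=\epsilon^{1/2}$ and $p=\infty$. Then $512n\epsilon\le\gamma$. By Lemma \ref{typ}, the bond $\{j_0+\ell,j_0+\ell+1\}$ is a right gate for both $(v_j)$ and $(v_{-j})$, outside a set of probability at most
\[
4\epsilon^{1/2}12^\ell\le4\epsilon^{0.27}\le\epsilon^{1/4}.
\]
Outside this set, Proposition \ref{flux} gives, for all $t$,
\[
\sum_{|j|>j_0+2\ell}|q_j(t)|^2\le\sum_{|j|>j_0}|q_j(0)|^2+2\theta_0|t| .
\]
For small $\epsilon$,
\[
2\theta_0\le4\big(512\,\ell\,\epsilon^{1/2}\big)^\ell\le\epsilon^{0.45\ell}\le\exp(-\Lambda^2/25).
\]
Since $2\ell\le\Lambda$, the theorem follows.
\end{proof}

\end{document}
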